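\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}
\title{Summable Homoclinic Points of Principal Actions of the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $H$ be the discrete Heisenberg group,
\[ H=\langle x,y,z \mid yx=zxy,\ xz=zx,\ yz=zy\rangle , \]
and put $R=\Z H$, $\T=\R/\Z$. For $f=\sum f_\gamma\gamma\in R$ let $f^*=\sum f_\gamma\gamma^{-1}$. The dual group of $R/Rf$ is $X_f=\{t\in\T^H\mid tf^*=0\}$, and left translation on $X_f$ is the principal action defined by $f$. Write $\|\cdot\|_\T$ for the distance to $0$ in $\T$. A point $t\in X_f$ is \emph{homoclinic} if $\|t_\gamma\|_\T\to0$ as $\gamma\to\infty$, and \emph{summable homoclinic} if $\sum_\gamma\|t_\gamma\|_\T<\infty$. The group $\Delta^1(X_f)$ of summable homoclinic points is the basic tool for proving specification and for building symbolic covers.

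For $\Z^d$ this group is understood. Lind, Schmidt and Verbitskiy \cite[Theorem 3.2]{LSV} proved for irreducible $f$ that $\Delta^1(X_f)$ is nonzero iff it is dense iff $f$ is \emph{atoral}. The last condition means that some $g$ not divisible by $f$ vanishes at all unitary zeros of $f$. The corresponding problem for $H$ goes back to G\"oll, Schmidt and Verbitskiy \cite{GSV} and to the survey of Lind and Schmidt \cite{LS}. If the action is expansive, then $f^{-1}\in\ell^1(H)$ supplies such points \cite{DS}. Beyond that only particular elements and families have been treated. In \cite{GSV} the inverse of $2-x^{-1}-y^{-1}$ is made summable by a central multiplier, using estimates for $q$-binomial coefficients. Li and Schmidt \cite{LiS} deal with a class of well-balanced elements.

We solve the problem for every nonzero $f\in R$: we determine the closure of $\Delta^1(X_f)$ exactly, and the group itself up to central multiples (Theorem \ref{main}, Proposition \ref{content}). The place of atorality is taken by an inequality $h^*h\ge\epsilon|p(z)|^2$. One consequence is that the method of central multipliers is complete. For a large class of elements of degree one in $y$ we turn the inequality into a sign condition which can be checked in finitely many steps (Theorem \ref{linear}). Both equivalences of \cite{LSV} turn out to be false for $H$. The element $3+2x+2y$ is irreducible and atoral, yet it has no nonzero homoclinic point, summable or not. For the irreducible element $x-2-(z^2x-2)y$ the group $\Delta^1(X_f)$ is neither zero nor dense. For general $f$ we do not give an algorithm, nor do we describe the homoclinic points that are not summable.

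The sections are arranged as follows. Section 2 collects the facts about $R$ that we need. In section 3 we show that a bounded rational element becomes summable after multiplication by a central one. Section 4 contains the description of $\Delta^1(X_f)$. Section 5 treats elements of degree one, and section 6 gives the two counterexamples.

\section{The Heisenberg group ring}
Notation: $e(s)=e^{2\pi is}$, $\Lambda=\Z[z^{\pm1}]$, $K=\Q(z)$, and $|\gamma|$ is the word length in $H$. By $\ell^1$ and $c_0$ we mean the real sequence spaces on $H$. The letters $C,\kappa$ denote positive constants which may change from line to line.

The ring $R$ is a Noetherian domain with centre $\Lambda$. Let $\cD$ be its skew field of fractions and put $Q=K\otimes_\Lambda R\subseteq\cD$. Since $H$ is amenable, $\ell^1\subseteq C^*(H)\subseteq\cN$, where $\cN$ is the group von Neumann algebra. We use two published results.

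\begin{thm}[Linnell \cite{Lin}]
Every nonzero element of $R$ acts injectively on $\ell^2(H)$. Hence $\cD$ embeds in the algebra of operators affiliated with $\cN$.
\end{thm}
All products of elements of $\cD$ and $\cN$ will be taken in that algebra.

\begin{thm}[see McConnell and Pettit \cite{MP}]\label{hered}
Let $k$ be a field and let $q\in k^\times$ not be a root of unity. The algebra generated over $k$ by $x^{\pm1},y^{\pm1}$ with $yx=qxy$ is a Noetherian domain in which every left or right ideal is projective.
\end{thm}
This applies to $Q$. For a nonzero left ideal $I$ of $Q$, and for a finitely generated right $Q$-module $J$ with $Q\subseteq J\subseteq\cD$, put
\[ I^\vee=\{v\in\cD\mid Iv\subseteq Q\},\qquad {}^\vee\! J=\{h\in\cD\mid hJ\subseteq Q\}. \]
Note that ${}^\vee\! J$ is a left ideal of $Q$.

\begin{lmma}\label{dual}
We have $1\in I^\vee\cdot I$ and $1\in J\cdot{}^\vee\! J$. Moreover $gI^\vee\subseteq Q$ implies $g\in I$, and $({}^\vee\! J)^\vee=J$.
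\end{lmma}
\pf Multiplying by a common denominator identifies $J$ with a right ideal. So $I$ and $J$ are finitely generated and projective. Homomorphisms $I\to Q$ are right multiplications by elements of $I^\vee$, and homomorphisms $J\to Q$ are left multiplications by elements of ${}^\vee\! J$. The first two claims are therefore the dual basis lemma. Write $1=\sum u_ih_i$ accordingly. The remaining claims follow from $g=\sum(gu_i)h_i$ and $v=\sum u_i(h_iv)$. \qed

{\bf Primitive elements:} For a prime $\varpi$ of $\Lambda$ the ring $R/\varpi R$ is a skew Laurent ring over a domain, and so is a domain. Thus the order of divisibility by $\varpi$ extends to a valuation $\nu_\varpi$ of $\cD$; this form of Gauss's lemma also appears in \cite[Section 3]{LS}. An element $u\in Q$ lies in $R$ iff $\nu_\varpi(u)\ge0$ for all $\varpi$. Call $f\in R$ \emph{primitive} if $\nu_\varpi(f)=0$ for all $\varpi$. For such $f$,
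\begin{equation}\label{gauss}
Qf\cap R=Rf,\qquad fQ\cap R=fR .
\end{equation}

{\bf Homoclinic points:} A homoclinic $t\in X_f$ lifts to some $w\in c_0$. Then $wf^*$ is integer valued and tends to zero, so it lies in $R$. Putting $v=w^*$, we identify the homoclinic points with $\{v\in c_0\mid fv\in R\}/R$. In the same way
\begin{equation}\label{Ef}
\Delta^1(X_f)=E_f/R,\qquad E_f=\{v\in\ell^1\mid fv\in R\}.
\end{equation}
For $f\ne0$ we have $E_f\subseteq f^{-1}R\subseteq\cD$. The coordinates of $tg^*$ are the values of the character $g\in R$ on the translates of $t$. Hence the annihilator of $\Delta^1(X_f)$ in $R$ is $\{g\in R\mid gE_f\subseteq R\}$.

{\bf Rotation algebras:} For $\theta\in\T$ let $A_\theta$ be the quotient of $C^*(H)$ by the relation $z=e(\theta)$, and let $u_\theta$ be the image of $u$. Every irreducible representation factors through some $A_\theta$, so norms and inequalities in $C^*(H)$ may be checked in these quotients. Each $A_\theta$ has a faithful trace, so its left invertible elements are invertible.

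\section{Central multipliers}
\begin{dfn}
An element $h\in R$ is called tempered if $h^*h\ge\epsilon\,p^*p$ in $C^*(H)$ for some $\epsilon>0$ and some nonzero $p\in\Lambda$. Equivalently, for some such $p$ and some $C$,
\[ h_\theta \text{ is invertible and }\ \|h_\theta^{-1}\|\le C\,|p(e(\theta))|^{-1}\quad\text{whenever }p(e(\theta))\ne0 . \]
A left ideal of $Q$ is called tempered if it contains a tempered element.
\end{dfn}

The next lemma passes from the operator norm to the $\ell^1$ norm by means of polynomial growth, a device that goes back to Dixmier \cite{Dix}.

\begin{lmma}\label{neumann}
Let $h^*h\ge\epsilon p^*p$ as above, let $k\ge0$ be an integer and put $N=2k+7$. Then $w=p^Nh^{-1}$ lies in $\ell^1$, and $\sum_\gamma|\gamma|^k|w_\gamma|<\infty$.
\end{lmma}
\pf Put $M=\|h\|_1^2$ and $u=1-h^*h/M$, so that $0\le u\le1-\epsilon p^*p/M$. With $\rho=|p(e(\theta))|$ we get
\[ \|(p^Nu^n)_\theta\|\le\rho^Ne^{-n\epsilon\rho^2/M}\le C(1+n)^{-N/2}. \]
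The same bound therefore holds for the $\ell^2$ norm of $p^Nu^n$. This element is supported in a ball of radius $C(1+n)$, which has at most $C(1+n)^4$ points. By the Cauchy--Schwarz inequality,
\[ \sum_\gamma(1+|\gamma|)^k\,|(p^Nu^n)_\gamma|\le C(1+n)^{k+2-N/2}=C(1+n)^{-3/2}. \]
So $w'=\sum_{n\ge0}p^Nu^n$ converges in the weighted norm, and $w'(1-u)=p^N$. This says that $p^Nh^{-1}=M^{-1}w'h^*$. \qed

\begin{ppsn}\label{key}
Let $J$ be a finitely generated right $Q$-module with $Q\subseteq J\subseteq\cD$. Suppose that for each $v\in J$ there is a nonzero $p\in\Lambda$ with $pv\in\cN$. Then ${}^\vee\! J$ is tempered.
\end{ppsn}
\pf By Lemma \ref{dual}, $1=\sum u_ih_i$ with $u_i\in J$ and $h_i\in{}^\vee\! J$. Moving central denominators from $h_i$ to $u_i$, we may assume $h_i\in R$. Choose a nonzero $p\in\Lambda$ with all $pu_i\in\cN$. From $p=\sum(pu_i)h_i$ we get
\[ \|p\xi\|^2\le C\sum\|h_i\xi\|^2\qquad(\xi\in\ell^2(H)). \]
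So $h=\sum h_i^*h_i\in{}^\vee\! J$ satisfies $p^*p\le Ch$. The two sides commute, hence $(p^*p)^2\le C^2h^*h$. \qed

\begin{thm}\label{division}
For $v\in\cD$ the following are equivalent.\\
(i) $pv\in\cN$ for some nonzero $p\in\Lambda$.\\
(ii) $v=h^{-1}g$ with $g,h\in R$ and $h$ tempered.\\
(iii) For every $k$ there is a nonzero $p\in\Lambda$ with $pv\in\ell^1$ and $\sum|\gamma|^k|(pv)_\gamma|<\infty$.
\end{thm}
\pf Assume (i). Proposition \ref{key}, applied to $J=Q+vQ$, gives a tempered $h$ with $hv\in Q$. Nonzero central multiples of $h$ are again tempered, so (ii) follows. Lemma \ref{neumann} shows that (ii) implies (iii), and (iii) clearly implies (i). \qed

\section{The summable homoclinic group}
\begin{thm}\label{main}
Let $f\in R$ be primitive.\\
(i) Among the tempered left ideals of $Q$ containing $f$ there is a smallest one, $I_f$.\\
(ii) Under (\ref{Ef}), $\Delta^1(X_f)$ is a submodule of $I_f^\vee/Q$, and every element of $I_f^\vee/Q$ is carried into it by some nonzero $p\in\Lambda$. Thus
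\[ \Delta^1(X_f)\otimes_\Lambda K\cong I_f^\vee/Q . \]
(iii) The closure of $\Delta^1(X_f)$ is the dual group of $R/(I_f\cap R)$, that is,
\[ \overline{\Delta^1(X_f)}=\{t\in\T^H\mid tg^*=0\text{ for all }g\in I_f\cap R\}. \]
\end{thm}
\pf Let $J$ be the set of $v\in f^{-1}Q$ satisfying the conditions of Theorem \ref{division}. By condition (i) there, $J$ is a right $Q$-module containing $Q$. It is finitely generated since $f^{-1}Q$ is Noetherian. Put $I_f={}^\vee\! J$. Then $f\in I_f$, the ideal $I_f$ is tempered by Proposition \ref{key}, and $I_f^\vee=J$ by Lemma \ref{dual}.

(i) Let $I$ be a left ideal containing $f$ and a tempered element $h$. If $v\in I^\vee$, then $fv\in Q$ and $hv\in Q$, so $v\in J$ by Lemma \ref{neumann}. Hence $I_fI^\vee\subseteq Q$, and Lemma \ref{dual} gives $I_f\subseteq I$.

(ii) Clearly $E_f\subseteq J$, and $E_f\cap Q=R$ by (\ref{gauss}). So $E_f/R$ embeds in $J/Q$. Given $v\in J$, Theorem \ref{division} provides a nonzero $p\in\Lambda$ with $pv\in\ell^1$. After multiplying $p$ by a denominator of $fv$ we have $pv\in E_f$.

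(iii) We must show, for $g\in R$, that $gE_f\subseteq R$ iff $g\in I_f$. If $gE_f\subseteq R$, then $gJ\subseteq Q$ by the last paragraph, so $g\in I_f$. Conversely let $g\in I_f\cap R$ and $v\in E_f$. Then $gv\in Q$, and
\[ \nu_\varpi(gv)\ge\nu_\varpi(v)=\nu_\varpi(fv)\ge0 \]
for every prime $\varpi$. Therefore $gv\in R$. \qed

\begin{crlre}\label{crit}
Let $f$ be primitive.\\
(i) $\Delta^1(X_f)\ne0$ iff $Qf+Qh\ne Q$ for some tempered $h$.\\
(ii) $\Delta^1(X_f)$ is dense iff $f$ is tempered iff $pf^{-1}\in\ell^1$ for some nonzero $p\in\Lambda$.\\
(iii) If $Qf$ is a maximal left ideal, then $\Delta^1(X_f)$ is either zero or dense.
\end{crlre}
\pf By Theorem \ref{main}(iii) and (\ref{gauss}), the group is zero iff $I_f=Q$, and dense iff $I_f=Qf$. This gives (i) and (iii). If $Qf$ contains a tempered $h$, then $h=uf$ with $u\in R$, and $h^*h\le\|u\|^2f^*f$. So $Qf$ is tempered iff $f$ is. The last equivalence in (ii) follows from Lemma \ref{neumann} and the identity $p=(pf^{-1})f$. \qed

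Every nonzero $f\in R$ can be written as $f=p_0p_1f_0$. Here $f_0$ is primitive, $p_1\in\Lambda$ has no root on the unit circle, and every prime factor of $p_0\in\Lambda$ has such a root. The general case is thereby reduced to the primitive one.

\begin{ppsn}\label{content}
$E_f=p_1^{-1}E_{f_0}$. In particular $\Delta^1(X_f)\cong E_{f_0}/p_1R$, and the closure of $\Delta^1(X_f)$ is the dual group of $R/p_1(I_{f_0}\cap R)$.
\end{ppsn}
\pf Let $v\in E_f$ and write $fv=\sum g_{mn}(z)x^my^n$. Let $\varpi$ be a prime factor of $p_0$ and $\zeta$ a root of $\varpi$ on the unit circle. Each $g_{mn}$ is $\varpi$ times an absolutely convergent Fourier series, so $g_{mn}(\zeta)=0$. Hence $\varpi$ divides $g_{mn}$ in $\Lambda$, and $v\in E_{f/\varpi}$. Repeating this we get $E_f=E_{p_1f_0}$. By Wiener's lemma $p_1$ is invertible in $\ell^1$, which proves the first claim. Finally, as $1\in E_{f_0}$, the inclusion $gE_f\subseteq R$ holds iff $g=p_1g'$ with $g'\in R$ and $g'E_{f_0}\subseteq R$. \qed

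\begin{rmrk}\rm
Suppose that $f_1\ge\sum_{\gamma\ne1}|f_\gamma|$ and that the support of $f$ contains $\gamma,\gamma'$ with commutator $z^l\ne1$. Let $U=-{\rm sgn}(f_\gamma)\gamma$ and $V=-{\rm sgn}(f_{\gamma'})\gamma'$. In any unitary representation,
\[ \|(1-z^l)\xi\|^2\le8\|(1-U)\xi\|^2+8\|(1-V)\xi\|^2\le16\,{\rm Re}\langle f\xi,\xi\rangle . \]
So $f$ is tempered. This recovers the existence of summable homoclinic points for the example of \cite{GSV}, though with a higher power of $1-z$ than the one found there.
\end{rmrk}

\section{A class of elements of degree one}
For a function $u$ of $x$ and $z$ put $\sigma(u)(x,z)=u(zx,z)$, so that $yu=\sigma(u)y$. Throughout this section
\[ f=a-by, \]
where $a,b\in\Z[x^{\pm1},z^{\pm1}]$ have no zeros with $|x|=|z|=1$. We regard $a,b$ and $c=b/a$ as functions of $(s,\theta)\in\T^2$ through $x=e(s)$, $z=e(\theta)$. Put
\[ \phi=\log|c|,\qquad m(\theta)=\int_\T\phi(s,\theta)\,ds,\qquad S_n(s,\theta)=\sum_{j=0}^{n-1}\phi(s+j\theta,\theta). \]
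These sums are the basis of the cocycle method for expansiveness in \cite{LS,GSV}. Rational numbers $r/q$ are always written in lowest terms.

\begin{dfn}
The element $f$ is called reduced if $a$ and $\sigma^j(b)$ are coprime in $\Z[x^{\pm1},z^{\pm1}]$ for every $j\in\Z$.
\end{dfn}

\begin{lmma}\label{simple}
If $f$ is reduced, then $f$ is primitive and irreducible, $Qf$ is a maximal left ideal, and $fQ$ is a maximal right ideal.
\end{lmma}
\pf Primitivity is clear. Regard $a,b$ as Laurent polynomials in $x$ over $K$. By hypothesis no orbit $z^\Z\xi$, $\xi\in\overline K^\times$, contains both a root of $a$ and a root of $b$.

Let $\widetilde Q$ be the ring of finite sums $h=\sum h_ny^n$ with $h_n\in K(x)$. We have
\[ hf=\sum\bigl(h_n\sigma^n(a)-h_{n-1}\sigma^{n-1}(b)\bigr)y^n . \]
Suppose that $hf\in Q$ and that $\xi\ne0$ is a pole of some $h_n$. Let $n$ and $n'$ be the first and the last index for which this happens. Then $a(z^n\xi)=0=b(z^{n'}\xi)$, which is impossible. Hence $\widetilde Qf\cap Q=Qf$.

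Now let $L$ be a left ideal strictly containing $Qf$. The quotient $\widetilde Q/\widetilde Qf$ is spanned by $1$ over $K(x)$. So an element of $L\setminus Qf$ is congruent modulo $\widetilde Qf$ to a nonzero rational function. Clearing denominators, we see that the ideal $L\cap K[x^{\pm1}]$ has a nonzero generator $u$. The elements
\[ \sigma(u)f+byu=\sigma(u)a,\qquad y^{-1}(au-uf)=\sigma^{-1}(ub) \]
lie in $L$, so $u$ divides both. Suppose $u$ has a root $\xi\ne0$. Let $i$ be the largest and $j$ the smallest integer for which $z^i\xi$ and $z^j\xi$ are roots of $u$. Then $a(z^i\xi)=0=b(z^{j-1}\xi)$, which is again impossible. So $u$ is a unit and $L=Q$.

The element $-yf^*=b^*-\sigma(a^*)y$ is also reduced, which gives the claim about $fQ$. Finally, if $f=gh$ in $R$, then by maximality one factor is a unit of $Q$. That factor is primitive, so its inverse lies in $R$. \qed

Call $\theta\in\T$ \emph{regular} if $\eps S_n(\cdot,\theta)<0$ on $\T$ for some $n\ge1$ and some sign $\eps=\pm1$. Then $\eps=-{\rm sgn}\,m(\theta)$. The regular set is open, and the cocycle identity gives $\eps S_n\le C-\kappa n$ on each of its compact subsets. We have $(cy)^n=c_ny^n$, where $c_n=\prod_{j<n}\sigma^j(c)$ has modulus $e^{S_n}$. Since $f=a(1-cy)$, a geometric series gives, for regular $\theta$,
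\begin{equation}\label{inverse}
f_\theta^{-1}=\sum_{n\ge0}d_ny^{\eps n},\qquad \|f_\theta^{-1}\|\le C\sum_{n\ge0}\max_se^{\eps S_n(s,\theta)} .
\end{equation}
Here $d_n=c_n/\sigma^n(a)$ if $\eps=1$. If $\eps=-1$, then $d_0=0$ and $d_n=-1/\sigma^{-n}(c_na)$. Logarithmic differentiation shows that for $n\ge1$ and all derivatives $\partial^\alpha$ in $(s,\theta)$ of order at most two,
\begin{equation}\label{deriv}
|\partial^\alpha d_n|\le Cn^4|d_n|,\qquad|\partial^\alpha(1/d_n)|\le Cn^4/|d_n| .
\end{equation}
The $C^2$ norm of a function on $\T^2$ dominates the $\ell^1$ norm of its Fourier coefficients. So for every smooth real $\chi(\theta)$ supported in the regular set,
\begin{equation}\label{local}
w_\chi=\sum_n\chi d_ny^{\eps n}\in\ell^1(H,\mathbb C),\qquad w_\chi f=\chi .
\end{equation}

We shall also use the following case of Baker's theorem \cite[Theorem 3.1]{Bak}. If $\theta_0$ is irrational and $e(\theta_0)$ is algebraic, then there are effective constants $\kappa,\tau>0$ with
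\begin{equation}\label{baker}
\|k\theta_0\|_\T\ge\kappa|k|^{-\tau}\qquad(k\in\Z\setminus\{0\}).
\end{equation}
As $\phi$ is real analytic, its Fourier coefficients in $s$ satisfy
\begin{equation}\label{fourier}
|\phi_k(\theta)|+|\phi_k'(\theta)|\le Ce^{-\kappa|k|},\qquad\phi_0=m .
\end{equation}

\begin{lmma}\label{finite}
(i) If $m\equiv0$, then $f$ is not tempered.\\
(ii) If $m\not\equiv0$, then the set $Z$ of points that are not regular is finite, and $e(Z)$ consists of algebraic numbers. Every irrational point of $Z$ is a zero of $m$.
\end{lmma}
\pf For irrational $\theta$, unique ergodicity gives $S_n/n\to m(\theta)$ uniformly in $s$.

(i) For such $\theta$ the spectral radius of $cy$ in $A_\theta$ is $1$. The automorphisms $y\mapsto e(t)y$ show that its spectrum is invariant under rotations. So $f_\theta$ is not invertible for any irrational $\theta$.

(ii) An irrational $\theta$ with $m(\theta)\ne0$ is regular. The analytic function $m$ has finitely many zeros, each of finite order. By Jensen's formula the set $\{e(\theta)\mid m(\theta)=0\}$ is semialgebraic over $\Q$. Being finite, it consists of algebraic numbers. By (\ref{baker}) there is then an $N$ such that $|m(r/q)|\ge\kappa q^{-N}$ whenever $m(r/q)\ne0$. On the other hand
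\begin{equation}\label{Sq}
S_q(s,r/q)=q\sum_{q\mid k}\phi_k(r/q)e(ks)=q\,m(r/q)+O(qe^{-\kappa q}).
\end{equation}
Hence all rationals with large denominator are regular. \qed

\begin{ppsn}\label{suff}
Suppose that $m\not\equiv0$ and that no function $S_q(\cdot,r/q)$ takes both positive and negative values. Then $f$ is tempered.
\end{ppsn}
\pf The sum in (\ref{inverse}) is bounded on compact subsets of $\T\setminus Z$, and some nonzero element of $\Lambda$ vanishes on $e(Z)$. So it is enough to fix $\theta_0\in Z$ and to bound that sum at $\theta=\theta_0+\eta$ by a power of $|\eta|^{-1}$, for small $\eta\ne0$. There are two cases.

(a) Either $\theta_0$ is irrational, or $\theta_0=r/q$ and $S_q(\cdot,\theta_0)\equiv0$. We have
\[ |S_n(s,\theta)-nm(\theta)|\le\sum_{k\ne0}|\phi_k(\theta)|\min\bigl(n,\|k\theta\|_\T^{-1}\bigr). \]
Put $L=(\log|\eta|)^2$. The terms with $|k|>L$ contribute at most $Cne^{-\kappa L}$. This is at most $n|m(\theta)|/2$, because $|m(\theta)|$ is bounded below by a power of $|\eta|$.

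Now let $0<|k|\le L$. If $\theta_0$ is irrational, (\ref{baker}) gives $\|k\theta\|_\T\ge\kappa|k|^{-\tau}/2$. If $\theta_0=r/q$ and $q\nmid k$, then $\|k\theta\|_\T\ge1/(2q)$. If $q\mid k$, then $\|k\theta\|_\T=|k\eta|$. In that case $\phi_k(\theta_0)=0$ by (\ref{Sq}), so $|\phi_k(\theta)|\le C|\eta|e^{-\kappa|k|}$. By (\ref{fourier}) all these terms together contribute at most $C$.

With $\eps=-{\rm sgn}\,m(\theta)$ we obtain $\eps S_n\le C-n|m(\theta)|/2$. So the sum in (\ref{inverse}) is at most $C/|m(\theta)|$.

(b) $\theta_0=r/q$ and $S_q(\cdot,\theta_0)\not\equiv0$. Choose $\eps$ so that $\psi=\eps S_q(\cdot,\theta_0)\le0$. Then $\int\psi<0$, and
\[ \eps S_{qj}(s,\theta)=\sum_{i<j}\eps S_q(s+iq\eta,\theta)\le\sum_{i<j}\psi(s+iq\eta)+Cj|\eta| . \]
Let $l=\lfloor1/(q|\eta|)\rfloor$. For $n\le ql$ this gives $\eps S_n\le C$. For $j=l$, comparison with the integral gives $\eps S_{ql}\le l\int\psi+C\le-1$. By the cocycle identity the sum in (\ref{inverse}) is at most $Cl\le C/|\eta|$. \qed

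A change of sign makes $f_\theta^{-1}$ exponentially large near $r/q$. This effect is familiar from the pseudospectra of twisted Toeplitz matrices \cite{TC}. Here it destroys all homoclinic points.

\begin{ppsn}\label{nec}
Suppose that $f$ is reduced, that $m\not\equiv0$, and that some $S_q(\cdot,r/q)$ takes both positive and negative values. Then $X_f$ has no nonzero homoclinic point.
\end{ppsn}
\pf First, $f$ is injective on $c_0$. Indeed, if $fv=0$, then (\ref{local}) gives $\chi v=0$ for all $\chi$ supported off $Z$. So along each coset of the centre, $v$ is the sequence of Fourier coefficients of a distribution with finite support. Such a sequence is an exponential polynomial with unimodular bases, and it tends to zero only if it vanishes.

Now suppose $v\in c_0\setminus R$ and $fv=g\in R$. Then $g\notin fR$, so $g\notin fQ$ by (\ref{gauss}). By Lemma \ref{simple} there are $u,u'\in R$ and a nonzero $p\in\Lambda$ with $gu+fu'=p$. Replacing $v$ by $vu+u'$, we may assume $fv=p$.

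Write $v=\sum_nv_ny^n$. Each $v_n$ is a distribution on $\T^2$ whose Fourier coefficients are bounded by $\|v\|_\infty$. Let $\theta_0=r/q$ and $\theta=\theta_0+\eta$. For $\eta$ in some interval $(0,\eta_0)$ the point $\theta$ is regular, with a fixed sign $\eps$. By (\ref{local}), $\chi v=pw_\chi$. So on this strip $v_{\eps n}$ coincides with the function $pd_n$.

Choose $\delta>0$ and an arc $B$ such that $\eps S_q(\cdot,\theta_0)\ge2\delta$ on the $\delta$-neighbourhood of $B$. Let $n=qj$ be large, $s\in B$ and $0<\eta<\delta/n$. Put $s'=s$ if $\eps=1$, and $s'=s-n\eta$ if $\eps=-1$. Then
\[ \log|d_n(s,\theta)|\ge\sum_{i<j}\eps S_q(s'+iq\eta,\theta)-C\ge j\delta-C . \]
Fix nonzero smooth functions $\chi_1,\chi_2\ge0$, compactly supported in $B$ and $(0,\delta)$ respectively, and put
\[ G_n(s,\theta)=\chi_1(s)\,\chi_2(n\eta)\,\overline{p(e(\theta))}\,/\,d_n(s,\theta). \]
By (\ref{deriv}), $\|G_n\|_{C^2}\le Cn^6e^{-j\delta}$. Pairing $G_n$ with $v_{\eps n}$ gives
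\[ \iint\chi_1(s)\chi_2(n\eta)\,|p(e(\theta_0+\eta))|^2\,ds\,d\eta\le C\|v\|_\infty\,n^6e^{-\delta n/q}. \]
Since $p$ vanishes only to finite order, the left side is bounded below by a fixed negative power of $n$. This is a contradiction. \qed

\begin{thm}\label{linear}
Let $f=a-by$ be reduced. If $m\equiv0$, then $\Delta^1(X_f)=0$. If $m\not\equiv0$, the following are equivalent.\\
(i) $X_f$ has a nonzero homoclinic point.\\
(ii) $\Delta^1(X_f)$ is dense in $X_f$.\\
(iii) No function $S_q(\cdot,r/q)$ takes both positive and negative values.
\end{thm}
\pf The first claim follows from Lemmas \ref{simple} and \ref{finite}(i) together with Corollary \ref{crit}. Proposition \ref{suff} and Corollary \ref{crit} show that (iii) implies (ii). As $X_f\ne0$, (ii) implies (i). Proposition \ref{nec} shows that (i) implies (iii). \qed

\begin{rmrk}\rm
The criterion is effective. The function $e^m$ is semialgebraic over $\Q$ in $e(\theta)$. So quantifier elimination decides whether $m\equiv0$, and otherwise bounds $|m|$ below by a power of the distance to its zeros. The constants in (\ref{baker}) and (\ref{fourier}) are computable too. Hence the proof of Lemma \ref{finite} yields a computable bound for the denominators that need to be tested in (iii). Each test concerns the sign of a trigonometric polynomial with algebraic coefficients.
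\end{rmrk}

\section{Failure of the atoral criterion}
The definition of \cite{LSV} carries over to $H$ if characters are replaced by vectors in unitary representations.

\begin{dfn}
An irreducible $f\in R$ is called atoral if there is a $g\in R\setminus Rf$ such that $\pi(f)\xi=0$ implies $\pi(g)\xi=0$, for every unitary representation $\pi$ of $H$ and every vector $\xi$.
\end{dfn}

\begin{lmma}\label{atoral}
A reduced element $f=a-by$ with $m\not\equiv0$ is atoral.
\end{lmma}
\pf Let $p\in\Lambda$ be nonzero and vanish on $e(Z)$. Comparing degrees in $y$ shows $p\notin Rf$. If $\pi(f)\xi=0$, then by (\ref{local}) the spectral measure of $\pi(z)$ at $\xi$ is carried by $e(Z)$. Hence $\pi(p)\xi=0$. \qed

\begin{thm}
Let $\alpha,\beta,\lambda$ be nonzero integers with greatest common divisor $1$ and $|\alpha|>\max(|\beta|,|\lambda|)$. Then $f=\alpha+\beta x+\lambda y$ is irreducible and atoral. If $|\alpha|\ge|\beta|+|\lambda|$, then $\Delta^1(X_f)$ is dense. Otherwise $X_f$ has no nonzero homoclinic point. The latter holds in particular for $f=3+2x+2y$.
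\end{thm}
\pf Here $a=\alpha+\beta x$ and $b=-\lambda$. So $f$ is reduced and $m\equiv\log|\lambda/\alpha|<0$. Lemmas \ref{simple} and \ref{atoral} give the first claim. Moreover
\[ S_q(s,r/q)=\log\frac{|\lambda|^q}{|\alpha^q-(-\beta)^qe(qs)|} . \]
This function has negative mean. It takes a positive value iff $|\alpha|^q<|\beta|^q+|\lambda|^q$, and that holds for some $q$ iff it holds for $q=1$. Now apply Theorem \ref{linear}. \qed

\begin{ppsn}
The element $f=x-2-(z^2x-2)y$ is irreducible, and $\Delta^1(X_f)$ is neither zero nor dense.
\end{ppsn}
\pf Put $a=x-2$ and $b=z^2x-2$. In any factorization of $f$ one factor is, up to a unit, some $u\in\Z[x^{\pm1},z^{\pm1}]$. Then $u$ divides $a$, and $u$ or $\sigma(u)$ divides $b$. As $a$ is prime and neither $a$ nor $\sigma(a)$ divides $b$, the factor $u$ is a unit. So $f$ is irreducible, and it is clearly primitive.

Jensen's formula gives $m\equiv0$. By Lemma \ref{finite}(i) and Corollary \ref{crit}(ii), $\Delta^1(X_f)$ is not dense.

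Let $Q$ act on the $K$-vector space with basis $(e_n)_{n\in\Z}$ by $xe_n=2z^{-n}e_n$ and $ye_n=e_{n+1}$. For $\xi=e_0-ze_1$ we have
\[ a\xi=(2z-2)e_1=by\xi , \]
so $f\xi=0$. Also $h\xi=0$ for $h=(x-2)(zx-2)$. Hence $Qf+Qh\ne Q$. The element $h$ is invertible in $C^*(H)$, so it is tempered. By Corollary \ref{crit}(i), $\Delta^1(X_f)\ne0$. \qed

\begin{thebibliography}{99}
\bibitem{Bak} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.
\bibitem{DS} C. Deninger and K. Schmidt, Expansive algebraic actions of discrete residually finite amenable groups and their entropy, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 769--786.
\bibitem{Dix} J. Dixmier, Op\'erateurs de rang fini dans les repr\'esentations unitaires, \emph{Publ. Math. IH\'ES} 6 (1960), 13--25.
\bibitem{GSV} M. G\"oll, K. Schmidt and E. Verbitskiy, Algebraic actions of the discrete Heisenberg group: expansiveness and homoclinic points, \emph{Indag. Math.} 25 (2014); arXiv:1312.2469.
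\bibitem{LiS} H. Li and K. Schmidt, Intrinsic ergodicity, generators and symbolic representations of algebraic group actions, arXiv:2311.11024.
\bibitem{LS} D. Lind and K. Schmidt, A survey of algebraic actions of the discrete Heisenberg group, \emph{Russian Math. Surveys} 70 (2015); arXiv:1502.06243.
\bibitem{LSV} D. Lind, K. Schmidt and E. Verbitskiy, Homoclinic points, atoral polynomials, and periodic points of algebraic $\Z^d$-actions, \emph{Ergodic Theory Dynam. Systems} 33 (2013); arXiv:1108.4989.
\bibitem{Lin} P. A. Linnell, Zero divisors and group von Neumann algebras, \emph{Pacific J. Math.} 149 (1991), 349--363.
\bibitem{MP} J. C. McConnell and J. J. Pettit, Crossed products and multiplicative analogues of Weyl algebras, \emph{J. London Math. Soc.} (2) 38 (1988), 47--55.
\bibitem{TC} L. N. Trefethen and S. J. Chapman, Wave packet pseudomodes of twisted Toeplitz matrices, \emph{Comm. Pure Appl. Math.} 57 (2004), 1233--1264.
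\end{thebibliography}
\end{document}
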